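\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{subs}[thm]{}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\Ga{\Gamma}
\def\g{\gamma}
\def\s{\sigma}
\def\la{\lambda}
\def\sd{\mathbin{\triangle}}
\def\wo{\overline}
\def\wt{\widetilde}
\def\cube#1{\langle #1\rangle}

\begin{document}

\title[Linear relations between polynomials of partial duals]
{Partial duality, chromatic roots, and the Bollob\'as--Riordan polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ribbon graphs, partial duality, Bollob\'as--Riordan polynomial, chromatic polynomial, twisted duality, multimatroids.}

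\begin{abstract}
Chmutov proved that the Bollob\'as--Riordan polynomial is invariant under partial duality on the surface $xyz^2=1$. We find all linear relations between the weighted Bollob\'as--Riordan polynomials of the partial duals of a ribbon graph on every surface $xyz^2=q$. Apart from equalities valid for all $q$, they come from the partial duals whose chromatic polynomial vanishes at $q$. Chmutov's theorem is the case of the root $q=1$. For the signed polynomial we determine when the duality relation holds off the surface, and we find all linear relations for all but finitely many $q$.
\end{abstract}

\maketitle

\section*{Introduction}

We extend Chmutov's duality relation \cite[Theorem 3.1]{Ch} for the Bollob\'as--Riordan polynomial from the surface $xyz^2=1$ to all surfaces $xyz^2=q$. It turns out that the relation holds at $q=1$ because an edge cannot be properly colored in one color, and that other obstructions to coloring give other relations. For example, a triangle cannot be colored in two colors. Accordingly, if edges $1,2,3$ form a triangle in an arbitrary ribbon graph $G$, then
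\begin{equation}\tag{$*$}\label{eq:tri}
Z^{\emptyset}-Z^{\{1\}}-Z^{\{2\}}-Z^{\{3\}}+2Z^{\{1,2\}}=0\qquad\text{on the surface } xyz^2=2 .
\end{equation}
Here $Z^A$ is the weighted Bollob\'as--Riordan polynomial of the partial dual $G^A$, with the weights of the edges in $A$ inverted.

The polynomial of Bollob\'as and Riordan \cite{BR} is a sum over spanning subgraphs which records their edges, boundary components, connected components, and orientability. The quantity $q=xyz^2$ is the variable that counts connected components. Chmutov's theorem was reproved for orientable graphs through knot theory by Moffatt \cite{Mo2} and extended to weighted graphs by Vignes-Tourneret \cite{VT}. Further extensions treat twisted duals \cite{EMM}, graphs with arrows and markings \cite{BBC,CDELM}, and delta-matroids and multimatroids \cite{BH,CMNR}. In all these results $q=1$, or the variable $q$ is absent. Krushkal's duality \cite{Kr} has no such restriction, but it concerns only the dual with respect to all edges.

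Our main result, Theorem \ref{th:main}, gives all linear relations between the $2^{|E(G)|}$ polynomials $Z^A$, for every $G$ and every $q$. It also covers the orientability variable, which is set to $1$ in \cite{Ch}. There are two kinds of relations. Dualizing loops without changing the number of vertices preserves the polynomial for all $q$. Modulo these equalities, there is one relation for each class of partial duals whose underlying graph, with loops deleted, has $q$ as a chromatic root. Section \ref{s:roots} gives consequences, and Section \ref{s:mm} extends the classification to twisted duals and delta-matroids.

The signed polynomial of \cite{CP,Ch} changes the weight $b$ of a dualized edge to $q/b$ instead of $1/b$. The two rules agree at $q=1$ and differ elsewhere, so we treat the signed polynomial separately in Section \ref{s:signed}. We show that, off the surface, the duality relation holds for all sign functions exactly when $A$ is a plane summand of $G$. For all but finitely many $q$ these equalities generate all linear relations. We do not determine the finite exceptional set.

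The method behind Theorem \ref{th:main} is the diagonalization of join matrices by M\"obius inversion, due to Lindstr\"om \cite{Li} and Wilf \cite{Wi}; compare Tutte's matrix of chromatic joins \cite{Tu}. For a single graph, our expansion is of the same type as the classical convolution formulas for the Tutte polynomial, see \cite{Ku}. The new point is that one triangular family of polynomials expands all the partial duals at once. Chromatic polynomials of twisted duals have appeared before in a formula for the Penrose polynomial \cite{EMM2}.

\section{Ribbon graphs and partial duality}\label{s:rg}

Let $G$ be a ribbon graph, possibly non-orientable, with $v=v(G)$ vertices and edge set $E$. For $F\subseteq E$ let $G|F$ be the spanning subgraph with edge set $F$, and let $\wo F=E\setminus F$. We write $k(F)$ and $f(F)$ for the numbers of connected components and boundary components of $G|F$, and put
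$$r(F)=v-k(F),\qquad n(F)=|F|-r(F),\qquad \g(F)=k(F)-f(F)+n(F).$$
Thus $\g(F)$ is the Euler genus. Let $t(F)=0$ if $G|F$ is orientable and $t(F)=1$ otherwise. A subscript indicates that a parameter is taken in a graph other than $G$. A \emph{spanning forest} is a maximal forest.

Adding an edge that joins two components lowers both $k$ and $f$ by one and preserves $\g$. Adding any other edge preserves $k$ and changes $f$ by at most one. In particular $\g$ is monotone.

The vertices of the \emph{partial dual} $G^A$ are the boundary components of $G|A$, and its edges are identified with those of $G$. We use the following properties from \cite[Section 1]{Ch}.
\begin{itemize}
\item[(D1)] $(G^A)^B=G^{A\sd B}$ and $v(G^A)=f(A)$. Hence $f_{G^A}(A\sd T)=f(T)$.
\item[(D2)] Partial duality preserves orientability and the number of connected components.
\item[(D3)] $G^A|X=(G|X)^A$ for $A\subseteq X$. In particular $G^A|A$ is the usual dual of $G|A$.
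\end{itemize}

\begin{subs}{\bf The cube of partial duals.}\end{subs}

A \emph{subcube} of $2^E$ is a set $\s=\cube{A,X}:=\{A\sd S: S\subseteq X\}$; its dimension is $|X|$. By (D1) and (D3) the graphs $G^B|X$, $B\in\s$, are partial duals of one another. So by (D2) the numbers
$$k(\s):=k_{G^A}(X),\qquad t(\s):=t_{G^A}(X)$$
depend only on $\s$. The smallest subcube containing $A$ and $T$ is $\cube{A,A\sd T}$. We denote its parameters by $k(A,T)$ and $t(A,T)$. They are symmetric in $A$ and $T$, and $k(\emptyset,T)=k(T)$. We have
\begin{equation}\label{eq:min}
k(\s)=\min_{B\in\s}f(B).
\end{equation}
Indeed, $f(B)=v(G^B)\ge k(\s)$, with equality if and only if all edges of $X$ are loops of $G^B$. By (D1), equality holds for $B=A\sd X^\circ$, where $X^\circ$ is a spanning forest of $G^A|X$.

Fix $w\in\{0,1\}$, with the convention $0^0=1$, and put $h(\s)=q^{k(\s)}w^{t(\s)}\in\Z[q]$.

\begin{defn}
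If $w=1$, an edge is \emph{null} if it is a loop. If $w=0$, an edge is \emph{null} if it is an orientable loop. Let $X(A)$ be the set of null edges of $G^A$, and let $\Ga_A$ be the underlying graph of $G^A$ with these edges deleted. The subcubes $\s(A):=\cube{A,X(A)}$ are called \emph{closed}.
\end{defn}

Adding a null edge to a spanning subgraph changes neither $k$ nor $w^t$, so
\begin{equation}\label{eq:null}
h\cube{A,Y\cup\{e\}}=h\cube{A,Y}\qquad\text{for all } e\in X(A),\ Y\subseteq E.
\end{equation}
For a subcube $\tau=\cube{A,X}$ define
$$\chi_\tau(q):=\sum_{\tau'\supseteq\tau}(-1)^{\dim\tau'-\dim\tau}h(\tau')
=\sum_{S\subseteq \wo X}(-1)^{|S|}h\cube{A,X\cup S}.$$

\begin{lemma}\label{le:closed}\
\begin{itemize}
\item[(a)] If $\tau=\s(A)$, then $\chi_\tau$ is monic of degree $v(G^A)$, and
$$\chi_\tau(q)=\sum_{S\subseteq E(\Ga_A)}(-1)^{|S|}q^{k_{G^A}(S)}w^{t_{G^A}(S)}.$$
\item[(b)] If $\tau$ is not closed, then $\chi_\tau=0$.
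\item[(c)] If $\tau$ is closed, then $A\in\tau$ if and only if $\s(A)\subseteq\tau$.
\item[(d)] $\s(A)=\s(\emptyset)$ if and only if $A$ consists of null edges of $G$ and $v(G^A)=v(G)$.
\end{itemize}
\end{lemma}

For $w=1$ the sum in (a) is the \emph{chromatic polynomial} of $\Ga_A$. For $w=0$ it is Zaslavsky's balanced chromatic polynomial \cite{Za} of $\Ga_A$, regarded as a signed graph whose negative edges are the twisted ones.

\begin{proof}
(a) The formula follows from \eqref{eq:null}. A term of degree $v(G^A)$ requires $S$ to consist of loops that are not null. Then either $S=\emptyset$, or $w=0$ and the term vanishes.

For the other parts, note that
\begin{equation}\label{eq:pair}
\chi_{\cube{A,X}}\ne0\quad\Longrightarrow\quad X(A)\subseteq X,
\end{equation}
because by \eqref{eq:null} an edge of $X(A)\setminus X$ would make the terms cancel in pairs.

(b) Suppose $\chi_\tau\neq0$. Then $w^{t(\tau)}=1$, since otherwise all terms vanish. By \eqref{eq:min} we can write $\tau=\cube{A,X}$ with $f(A)=k(\tau)$. All edges of $X$ are then loops of $G^A$, and they are orientable if $w=0$. So $X\subseteq X(A)$, and $\tau=\s(A)$ by \eqref{eq:pair}.

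(c) This follows from (a) and \eqref{eq:pair}.

(d) The conditions are necessary by (a). Conversely, they give $A\in\s(\emptyset)$ and $f(A)=k(\s(\emptyset))$. As in (b), this implies $X(\emptyset)\subseteq X(A)$, so $\s(\emptyset)\subseteq\s(A)$. The opposite inclusion is (c).
\end{proof}

\begin{subs}{\bf Plane summands.}\end{subs}

\begin{defn}
A set $P\subseteq E$ is a \emph{plane summand} of $G$ if no cycle of $G$ meets both $P$ and $\wo P$, and $\g(T)=\g(T\setminus P)$ for every $T\subseteq E$.
\end{defn}

The basic example is a disjoint union or one-point join of a plane ribbon graph with edge set $P$ and any other ribbon graph. Decompositions of this kind were used by Moffatt \cite{Mo3} to study the genus of partial duals.

\begin{lemma}\label{le:summand}
If $P$ is a plane summand and $B\subseteq\wo P$, then for all $T\subseteq E$
$$k(B,T)-k(B\cup P,T)=r(P)-|T\cap P|.$$
\end{lemma}

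\begin{proof}
For every $F$ we have $r(F)=r(F\setminus P)+r(F\cap P)$ and $\g(F)=\g(F\setminus P)$. Hence
$$f(F)=f(F\setminus P)+n(F\cap P)-r(F\cap P).$$
Compute both terms of the lemma by \eqref{eq:min}. In each minimum, $F\setminus P$ and $Y=F\cap P$ vary independently, and the range of $F\setminus P$ is the same in both. For $k(B,T)$ we minimize $n(Y)-r(Y)$ over $Y\subseteq T\cap P$, which gives $-r(T\cap P)$. For $k(B\cup P,T)$ we minimize it over $T\cap P\subseteq Y\subseteq P$, which gives $n(T\cap P)-r(P)$. The difference is $r(P)-|T\cap P|$.
\end{proof}

\section{The Bollob\'as--Riordan polynomial}\label{s:br}

Give each edge a weight $b_e$ and write $b^F=\prod_{e\in F}b_e$.

\begin{defn}[\cite{BR,Mo1}]
The \emph{weighted Bollob\'as--Riordan polynomial} is
$$Z_G(q,b,c,w):=\sum_{F\subseteq E}q^{k(F)}\,b^F\,c^{f(F)}\,w^{t(F)}.$$
\end{defn}

In \cite{BR} the variable $w$ satisfies $w^2=w$, so nothing is lost by taking $w\in\{0,1\}$.

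Given numbers $\kappa_e$, $e\in A$, put $b'_e=\kappa_e/b_e$ for $e\in A$ and $b'_e=b_e$ otherwise. Let $Z^{A,\kappa}:=b^A\,Z_{G^A}(q,b',c,w)$. Substituting $F=A\sd T$ and using (D1), we get
\begin{equation}\label{eq:ZA}
Z^{A,\kappa}=\sum_{T\subseteq E}q^{k(A,T)}\,w^{t(A,T)}\,\kappa^{A\setminus T}\,b^T c^{f(T)}.
\end{equation}
We write $Z^A$ if all $\kappa_e=1$, and $Z^{A,q}$ if all $\kappa_e=q$.

\begin{subs}{\bf The signed polynomial.}\end{subs}

Suppose $G$ is signed, with set of negative edges $N$. The negative edges of $G^A$ form the set $N\sd A$. With $s(F)=|F\cap N|-|N|/2$, the signed polynomial of \cite{CP,Ch} is
$$R_G(x,y,z)=\sum_{F\subseteq E}x^{r(E)-r(F)+s(F)}\,y^{n(F)-s(F)}\,z^{\g(F)}.$$
Put
\begin{equation}\label{eq:subst}
u=x^{1/2}y^{1/2}z,\quad q=u^2,\quad c=1/z,\quad w=1,\quad
b_e=\begin{cases}yz,& e\notin N,\\ xz,& e\in N.\end{cases}
\end{equation}
Comparing monomials gives $x^{k(E)}y^{v}z^{v+1}R_G=z\,(y/x)^{|N|/2}Z_G$. Reversing the sign of an edge replaces $b_e$ by $q/b_e$ and multiplies $(y/x)^{|N|/2}$ by $b_e/u$. Therefore
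\begin{equation}\label{eq:RZ}
x^{k(E)}y^{v(G^A)}z^{v(G^A)+1}R_{G^A}=z\,(y/x)^{|N|/2}\,u^{-|A|}\,Z^{A,q}.
\end{equation}
Chmutov's theorem says that the left side does not depend on $A$ when $u=1$. By \eqref{eq:RZ} it follows from the independence of $Z^A$ from $A$ at $q=w=1$, which is the theorem of Vignes-Tourneret \cite[Theorem 5.1]{VT}.

\section{Main result}\label{s:main}

For a closed subcube $\tau$ put
$$W_\tau:=\sum_{T\in\tau}b^Tc^{f(T)}.$$
This polynomial does not involve $q$.

\begin{thm}\label{th:main}
Let $G$ be a ribbon graph and $w\in\{0,1\}$. Let $K$ be a commutative ring, let $q\in K$, let $c\in K$ be invertible, and let the weights $b_e$ be indeterminates.
\begin{itemize}
\item[(a)] For every $A\subseteq E$,
$$Z^A=\sum_{\tau\ \mathrm{closed},\ A\in\tau}\chi_\tau(q)\,W_\tau .$$
\item[(b)] A relation $\sum_A\la_AZ^A=0$ with $\la_A\in K$ holds if and only if
$$\chi_\tau(q)\sum_{A\in\tau}\la_A=0\qquad\text{for every closed }\tau.$$
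\item[(c)] For every $A\subseteq E$, with $S^\circ$ denoting any spanning forest of $G^A|S$,
\begin{equation}\label{eq:rel}
\sum_{S\subseteq E(\Ga_A)}(-1)^{|S|}\,w^{t_{G^A}(S)}\,Z^{A\sd S^\circ}=\chi_{\s(A)}(q)\,W_{\s(A)}.
\end{equation}
\item[(d)] Let $K$ be a field. The dimension of the span of the $Z^A$ is the number of closed $\tau$ with $\chi_\tau(q)\ne0$. All linear relations between the $Z^A$ are generated by
\begin{itemize}
\item[(i)] the equalities $Z^A=Z^B$ for $\s(A)=\s(B)$;
\item[(ii)] one relation \eqref{eq:rel} for each closed $\tau=\s(A)$ with $\chi_\tau(q)=0$.
\end{itemize}
The relations {\rm(ii)} are linearly independent modulo the relations {\rm(i)}.
\end{itemize}
\end{thm}

\begin{rem}
Take $q=w=1$. Then $\chi_{\s(A)}(1)=0$ unless $\Ga_A$ has no edges, that is, unless $\s(A)$ is the whole cube. So the sum in (a) has a single term, the same for all $A$. This is the theorem of Chmutov and Vignes-Tourneret.
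\end{rem}

\begin{subs}{\bf Proof of the theorem.}\end{subs}

(a) The subcubes containing a given subcube $\s$ form a Boolean lattice, so M\"obius inversion gives $h(\s)=\sum_{\tau\supseteq\s}\chi_\tau$. By Lemma \ref{le:closed}(b) only closed $\tau$ contribute. For $\s=\cube{A,A\sd T}$ this reads
$$q^{k(A,T)}w^{t(A,T)}=\sum_{\tau\ \mathrm{closed},\ A,T\in\tau}\chi_\tau(q).$$
Substituting into \eqref{eq:ZA} gives (a).

(b) By (a) it suffices to show that the $W_\tau$ are linearly independent over $K$. Suppose $\sum a_\tau W_\tau=0$, and let $\tau=\s(T)$ be maximal under inclusion with $a_\tau\ne0$. By Lemma \ref{le:closed}(c) the coefficient of $b^T$ in the sum is
$$c^{f(T)}\sum_{\tau'\supseteq\tau}a_{\tau'}=c^{f(T)}a_\tau\ne0,$$
a contradiction.

(c) We first show that for every $S\subseteq E$
\begin{equation}\label{eq:forest}
w^{t_{G^A}(S)}\,Z^{A\sd S^\circ}=\sum_{T\subseteq E}h\cube{A,(A\sd T)\cup S}\;b^Tc^{f(T)}.
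\end{equation}
If $w^{t_{G^A}(S)}=0$, both sides vanish. Otherwise put $B=A\sd S^\circ$. By the discussion of \eqref{eq:min}, all edges of $S$ are null in $G^B$. Then \eqref{eq:null} and $A\sd B\subseteq S$ give
$$h\cube{B,B\sd T}=h\cube{B,(B\sd T)\cup S}=h\cube{A,(A\sd T)\cup S},$$
which proves \eqref{eq:forest}.

Now multiply \eqref{eq:forest} by $(-1)^{|S|}$ and sum over $S\subseteq E(\Ga_A)$. If $A\sd T$ contains an edge of $\Ga_A$, the contributions to $b^T$ cancel in pairs. Otherwise $T\in\s(A)$, and by \eqref{eq:null} they add up to $\chi_{\s(A)}(q)\,c^{f(T)}$.

(d) By (a) and (c), the $Z^A$ and the $\chi_\tau(q)W_\tau$ have the same span. This gives the dimension. The equalities (i) follow from (a) and Lemma \ref{le:closed}(c).

For a vector $\la=(\la_A)$ write $\la(\tau)=\sum_{A\in\tau}\la_A$. For each closed $\tau$ choose $A$ with $\s(A)=\tau$, and let $\rho_\tau$ be the integer vector of coefficients on the left of \eqref{eq:rel}. Apply (a) and (c) over $\Z[q]$ with $c=1$. The $W_\tau$ are independent and the $\chi_\tau$ are monic, so $\rho_\tau(\tau')=\delta_{\tau\tau'}$ for all closed $\tau,\tau'$. On the other hand, the vectors of the relations (i) have sum zero on every closed subcube. This proves the last assertion.

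Finally, let $\la$ be any relation and put $\la'=\la-\sum_\tau\la(\tau)\rho_\tau$. By (b), only subcubes with $\chi_\tau(q)=0$ occur in this sum. Also $\la'(\tau)=0$ for every closed $\tau$. By Lemma \ref{le:closed}(c), $\tau$ is the disjoint union of the classes $\{A:\s(A)=\tau'\}$ over closed $\tau'\subseteq\tau$. By induction on $\dim\tau$, the vector $\la'$ has sum zero on each class. Hence it is a combination of the relations (i).
\hfill$\square$

\section{Chromatic roots and special surfaces}\label{s:roots}

In this section $K=\C$, and $w=1$ except in Remark \ref{re:w}.

\begin{subs}{\bf Local relations.}\end{subs}

Chmutov's relation can be applied at an edge without looking at the rest of the graph. Every surface $xyz^2=q$ with $q$ a positive integer carries relations of this kind.

\begin{cor}\label{co:local}
Let $q$ be a positive integer, and let $H\subseteq E$ be such that $G|H$ has no proper vertex coloring in $q$ colors. Then, with $S^\circ$ a spanning forest of $G|S$,
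$$\sum_{S\subseteq H}(-1)^{|S|}Z^{S^\circ}=0.$$
\end{cor}

\begin{proof}
By \eqref{eq:forest} the coefficient of $b^Tc^{f(T)}$ is $\sum_{S\subseteq H}(-1)^{|S|}q^{k(T\cup S)}$. By inclusion-exclusion, this counts the colorings that are constant along the edges of $T$ and proper on $H$. There are none.
\end{proof}

If $H$ has no loops, the coefficient of $Z^\emptyset$ is $1$, so the relation is nontrivial. A single non-loop edge $e$ and $q=1$ give $Z^\emptyset=Z^{\{e\}}$. A triangle and $q=2$ give \eqref{eq:tri}, since $Z^{\{1,2\}}=Z^{\{1,3\}}=Z^{\{2,3\}}$ by \eqref{eq:forest} with $S=\{1,2,3\}$.

\begin{exa}
When all $b_e=1$, our relations involve only the ordinary unsigned polynomials, because then $Z^A=x^{k(E)}R_{G^A}(x,y,1/y)$ with $q=x/y$ and $c=y$. For the plane triangle and $|A|=0,1,2$, the polynomial $R_{G^A}(x,y,1/y)$ equals
$$x^2+3x+y+3,\qquad xy+x+3y+3,\qquad y^2+4y+3,$$
respectively. The combination with coefficients $1,-3,2$ is $(x-y)(x-2y)$. It vanishes at $q=1$ and at $q=2$.
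\end{exa}

\begin{subs}{\bf Special values of $q$.}\end{subs}

Call $q$ \emph{special} for $G$ if the $Z^A$ satisfy a relation that is not generated by the equalities (i) of Theorem \ref{th:main}.

\begin{cor}\
\begin{itemize}
\item[(a)] A number $q$ is special for $G$ if and only if it is a chromatic root of some $\Ga_A$.
\item[(b)] The numbers that are special for some ribbon graph are dense in $\C$. None of them lies in $(-\infty,0)\cup(0,1)\cup(1,32/27]$.
\item[(c)] No integer $q\ge4$ is special for a plane ribbon graph. For $q=4$ this assertion is equivalent to the Four Color Theorem.
\end{itemize}
\end{cor}

\begin{proof}
Part (a) is contained in Theorem \ref{th:main}(d). Every loopless graph is $\Ga_\emptyset$ for some $G$. So (b) restates the theorems that chromatic roots are dense in $\C$ \cite{So} and avoid the indicated intervals \cite{Ja}.

For (c), draw the boundary circles of $G|A$ in the surface of $G$. Draw an arc along each ribbon $e\notin A$ and across each ribbon $e\in A$, with its ends on the circles. Contracting the circles turns this drawing into the underlying graph of $G^A$. So if $G$ is plane, all $\Ga_A$ are planar. Conversely, every loopless planar graph is $\Ga_\emptyset$ for a plane $G$. Now apply (a).
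\end{proof}

\begin{rem}\label{re:w}
If $G$ is non-orientable, invariance fails at $w=0$ even for $q=1$. Choose $A$ such that all edges of $G^A$ are loops, and let $e$ be a non-orientable one. All edges of $G^{A\sd\{e\}}$ are loops too, so $\s(A)$ and $\s(A\sd\{e\})$ are different closed subcubes with $\chi=q^{k(E)}$. The span of the $Z^A$ therefore has dimension at least two. Theorem \ref{th:main} with $w=0$ is what replaces invariance for the fourth variable.
\end{rem}

\section{The signed polynomial off the surface}\label{s:signed}

In this section $w=1$ and $q,c,\kappa_e$ are nonzero complex numbers. We begin with relations between two partial duals, allowing any rule $b_e\mapsto\kappa_e/b_e$.

\begin{thm}\label{th:two}
Let $q\ne1$. The polynomial $Z^{A,\kappa}$ is a constant multiple of $Z_G$ if and only if $A=A_0\sqcup A_1$, where
\begin{itemize}
\item $A_0$ is a set of loops with $v(G^{A_0})=v(G)$, and $\kappa_e=1$ on $A_0$;
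\item $A_1$ is a plane summand, and $\kappa_e=q$ on $A_1$.
\end{itemize}
\end{thm}

\begin{proof}
Put $d(T)=k(T)-k(A,T)$. By \eqref{eq:ZA}, proportionality means that $q^{d(T)}/\kappa^{A\setminus T}$ does not depend on $T$.

Suppose that $A$ decomposes as stated. Lemma \ref{le:closed}(d) and Theorem \ref{th:main} over $\Z[q]$ give $k(A_0,T)=k(T)$. Then $d(T)=r(A_1)-|T\cap A_1|$ by Lemma \ref{le:summand}, and proportionality follows.

Conversely, assume proportionality. For $e\notin T$ write $T+e=T\cup\{e\}$. Let $\beta(T,e)=1$ if $e$ joins two components of $G|T$, and let $\beta'(T,e)=1$ if $e$ joins two components of $G^A|((A\sd T)\setminus\{e\})$. Otherwise let these numbers be $0$. Then
$$d(T)-d(T+e)=\begin{cases}\beta-\beta',& e\notin A,\\ \beta+\beta',& e\in A.\end{cases}$$
For $e\notin A$ we have $q^{\beta-\beta'}=1$, so $\beta=\beta'$. For $e\in A$ we have $\kappa_e=q^{\beta+\beta'}$. In this case $\beta=1$ implies $f(T+e)=f(T)-1$, while $\beta'=1$ implies $f(T+e)=f(T)+1$ by (D1). So $\beta+\beta'\in\{0,1\}$, and its value does not depend on $T$ because $q\neq1$. Let $A_i$ be the set of edges of $A$ for which this value is $i$. Then $\kappa_e=q^i$ on $A_i$, and $d(T)+|T\cap A_1|$ is constant.

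An edge $e\in A_0$ has $\beta(\emptyset,e)=0$, so it is a loop. For $e\in A_1$, either $e$ joins two components of $G|T$, or it preserves $k$ and raises $f$ by one. In both cases $\g(T+e)=\g(T)$. Hence $\g(T)=\g(T\setminus A_1)$ for all $T$.

Suppose a cycle $C$ contains edges $e\in A_1$ and $e'\notin A_1$. Then $e'$ is not a loop, so $e'\notin A$. For $T=C\setminus\{e,e'\}$ we have $\beta(T,e')=1$ and $\beta(T+e,e')=0$, and the same holds for $\beta'$. Thus in $G^A$ the edge $e'$ joins two components of $A\sd T$, but not two components of its subset $A\sd(T+e)$. This is impossible, so $A_1$ is a plane summand.

Lemma \ref{le:summand} now shows that $k(T)-k(A_0,T)$ is constant. Its value is $0$ at $T=\emptyset$ and $v-f(A_0)$ at $T=A_0$. Hence $v(G^{A_0})=v$.
\end{proof}

\begin{subs}{\bf Linear relations for the signed polynomial.}\end{subs}

Put $\wt R_G=(y/x)^{v(G)/2}R_G$. On the surface $u=1$ this differs from Chmutov's normalization by the invariant factor $x^{k(E)}z$. Fix a point $(x,y,z)$ with $xyz\ne0$ and $x\ne y$, and fix $x^{1/2}$ and $y^{1/2}$. A \emph{relation} at this point is an equality $\sum_A\la_A\wt R_{G^A}=0$ that holds, with the same $\la_A\in\C$, for every sign function on $G$. We exclude $x=y$ because there $R_G$ does not depend on the signs.

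\begin{thm}\label{th:signed}\
\begin{itemize}
\item[(a)] There is a relation $\wt R_{G^A}=\mu\wt R_G$ if and only if $xyz^2=1$ or $A$ is a plane summand. If $A$ is a plane summand, then $\wt R_{G^A}=\wt R_G$ identically in $x,y,z$.
\item[(b)] For each $G$ there is a finite set of algebraic integers such that, whenever $xyz^2$ is outside this set, all relations are generated by the equalities $\wt R_{G^A}=\wt R_{G^{A\sd P}}$ with $P$ a plane summand of $G^A$.
\end{itemize}
\end{thm}

For the proof put
$$\g(A,T):=\g_{G^A}(A\sd T)=2k(A,T)+|A\sd T|-f(A)-f(T).$$
This is symmetric in $A$ and $T$. By \eqref{eq:ZA} and \eqref{eq:RZ},
\begin{equation}\label{eq:Rg}
\wt R_{G^A}=x^{-k(E)}(y/x)^{|N|/2}\sum_{T\subseteq E}u^{\g(A,T)}\,u^{f(T)-|T|}\,c^{f(T)}\,b^T .
\end{equation}
As the signs vary, $b$ runs through $\{xz,yz\}^E$. A polynomial of degree at most one in each $b_e$ that vanishes on this set is zero. So the relations are exactly the linear dependencies between the rows of the matrix $\bigl(u^{\g(A,T)}\bigr)_{A,T}$, and we may treat the $b_e$ as indeterminates.

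\begin{proof}[Proof of part (a)]
If $u=\pm1$, the matrix has rank one, since $\g(A,T)\equiv |A|+f(A)+|T|+f(T)\pmod 2$. If $q\ne1$, apply \eqref{eq:RZ} and Theorem \ref{th:two} with all $\kappa_e=q$. Finally, if $A$ is a plane summand, then $f(A)=v+n(A)-r(A)$, and Lemma \ref{le:summand} gives
$$\g(\emptyset,T)-\g(A,T)=2r(A)-|A|-v+f(A)=0.\qedhere$$
\end{proof}

Write $A\sim B$ if $\g(A,T)=\g(B,T)$ for all $T$. By part (a) applied to $G^A$, this holds if and only if $A\sd B$ is a plane summand of $G^A$. Let $\phi(A)$ be the number of spanning forests of $G^A$.

\begin{lemma}\label{le:order}
For all $A,B$ we have $\g(A,\wo B)\le\g(B,\wo B)$. If equality holds, then $\phi(A)<\phi(B)$ or $A\sim B$.
\end{lemma}

\begin{proof}
The number $\g(B,\wo B)$ is the Euler genus of $G^{\wo B}$, and $\g(A,\wo B)$ is that of one of its spanning subgraphs. This gives the inequality.

Assume equality. Replacing $G$ by $G^A$, we may take $A=\emptyset$, so that $\g(\wo B)=\g(B,\wo B)$. Directly from the definitions,
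$$\g(B,\wo B)=\g(B)+\g(\wo B)+2\bigl(r(B)+r(\wo B)-r(E)\bigr).$$
Hence $\g(B)=0$ and $r(B)+r(\wo B)=r(E)$. So $G|B$ is plane, and no cycle of $G$ meets both $B$ and $\wo B$.

Let $F$ be a spanning forest of $G$. Then $|F\cap B|=r(B)$, so
$$|F\sd B|=r(E)+n(B)-r(B)=f(B)-k(E),$$
which is the rank of $G^B$. Also $f_{G^B}(F\sd B)=f(F)=k(E)$, so $G^B|(F\sd B)$ has $k(E)$ components. Thus $F\sd B$ is a spanning forest of $G^B$, and $\phi(\emptyset)\le\phi(B)$.

Suppose $\phi(\emptyset)=\phi(B)$. Then all spanning forests of $G^B$ arise in this way, so they all meet $B$ in the same number $n(B)$ of edges. Consequently no cycle of $G^B$ meets both $B$ and $\wo B$. To see that $B$ is a plane summand of $G$, it remains to show that $\g(T)=\g(T\setminus\{e\})$ whenever $e\in T\cap B$.

This is clear if $e$ is a bridge of $G|T$. Otherwise $e$ lies on a cycle $C\subseteq T\cap B$. Since $G^B|B$ is the plane dual of $G|B$, the set $C$ is an edge cut of $G^B|B$. Every cycle of $G^B$ through $e$ lies in $B$, and so uses a second edge of $C$. But $(T\sd B)\cup\{e\}$ contains no second edge of $C$, so $e$ is a bridge of this subgraph of $G^B$. By (D1), $f(T\setminus\{e\})=f(T)-1$. Since $k(T\setminus\{e\})=k(T)$, the two genera agree.
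\end{proof}

\begin{proof}[Proof of part (b)]
Choose representatives $A_1,\dots,A_m$ of the classes of $\sim$, ordered so that $\phi(A_1)\le\dots\le\phi(A_m)$. We must show that their rows are independent. Consider the matrix
$$M_{ij}=u^{\g(A_i,\wo{A_j})-\g(A_j,\wo{A_j})},$$
which consists of some columns of these rows, rescaled. By Lemma \ref{le:order} its entries lie in $\Z[u^{-1}]$, and their constant terms form an upper triangular matrix with ones on the diagonal. So $\det M$ is an integer polynomial in $u^{-1}$ with constant term $1$. It vanishes for only finitely many $u$, all of them algebraic integers. Their squares form the required set.
\end{proof}

The next statement shows that local relations, such as those of Corollary \ref{co:local}, need the rule $b\mapsto1/b$. In particular, the signed polynomial has none off the surface $xyz^2=1$.

\begin{prop}
Every ribbon graph $H$ is a subgraph of a ribbon graph $G$ for which the polynomials $Z^{A,\kappa}$, $A\subseteq E(H)$, are linearly independent whenever $\kappa_e\neq1$ for all $e\in E(H)$.
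\end{prop}

\begin{proof}
Add a new vertex, and join it by an edge to each arc of the vertex boundaries of $H$ that is free of edges. Let $D$ be the set of new edges. For $A,T\subseteq E(H)$, the edges of $D$ join the new vertex to every other vertex of $G^A$, so $k(A,T\cup D)=1$. By \eqref{eq:ZA} the coefficient of $b^{T\cup D}$ in $Z^{A,\kappa}$ is $q\,c^{f(T\cup D)}\kappa^{A\setminus T}$. The matrix $(\kappa^{A\setminus T})_{A,T}$ is the tensor product of the invertible matrices $\left(\begin{smallmatrix}1&1\\ \kappa_e&1\end{smallmatrix}\right)$.
\end{proof}

\section{Twisted duals and delta-matroids}\label{s:mm}

We use Bouchet's multimatroids \cite{Bo}; see also \cite{MMN}. Let a finite set be partitioned into classes, each with at least two elements. A \emph{transversal} meets each class exactly once, and a \emph{subtransversal} at most once. A \emph{multimatroid} is given by a function $\nu$ on subtransversals with two properties:
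\begin{itemize}
\item on the subsets of each transversal, $\nu$ is the nullity function of a matroid;
\item if $S$ misses a class, then at most one element $a$ of that class has $\nu(S\cup\{a\})>\nu(S)$.
\end{itemize}
Give each element a weight $b_a$. For a transversal $A$ put
$$Q^A:=\sum_{T\ \mathrm{transversal}}q^{\nu(A\cap T)}\,c^{\nu(T)}\,b^T .$$
At $q=1$ this is the transition polynomial of Brijder and Hoogeboom \cite{BH}.

A ribbon graph $G$ defines a multimatroid whose classes consist of the three transitions at each vertex of the medial graph. Here $\nu(S)+k(E)$ is the number of components of the medial graph after it is split according to $S$. A twisted dual of $G$ selects two disjoint transversals: $A$, which traces its vertices, and a second one, which traces its boundary. If the remaining transitions get weight zero, $Q^A$ becomes the weighted Bollob\'as--Riordan polynomial of that twisted dual, up to a monomial factor. So the independence of $Q^A$ from $A$ at $q=1$ is the twisted duality relation of \cite{EMM}. When all classes have two elements, multimatroids correspond to delta-matroids, and changing $A$ corresponds to twisting, which is the setting of \cite{CMNR}.

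Call a subtransversal $C$ \emph{cyclic} if the matroid on $C$ has no coloops. Put
$$\chi_C(q)=\sum_{S\subseteq C}(-1)^{|C\setminus S|}q^{\nu(S)},\qquad W_C=\sum_{T\supseteq C}c^{\nu(T)}b^T,$$
the second sum being over transversals. Thus $\chi_C$ is the characteristic polynomial of the dual of the matroid on $C$.

\begin{thm}
Let $K$, $q$, $c$ be as in Theorem \ref{th:main}. Then
$$Q^A=\sum_{C\subseteq A,\ C\ \mathrm{cyclic}}\chi_C(q)\,W_C.$$
A relation $\sum_A\la_AQ^A=0$ holds if and only if $\chi_C(q)\sum_{A\supseteq C}\la_A=0$ for every cyclic $C$. Over a field, the dimension of the span of the $Q^A$ is the number of cyclic $C$ with $\chi_C(q)\ne0$.
\end{thm}

\begin{proof}
M\"obius inversion gives $q^{\nu(A\cap T)}=\sum_{C\subseteq A\cap T}\chi_C(q)$. If $C$ has a coloop, the terms of $\chi_C$ cancel in pairs. This proves the expansion.

By the second axiom, a cyclic $C$ extends, one class at a time, to a transversal $T_C$ with $\nu(T_C)=\nu(C)$. The added elements are coloops of $T_C$. So a cyclic $C'$ lies in $T_C$ if and only if $C'\subseteq C$. The coefficients of the monomials $b^{T_C}$ in the $W_{C'}$ therefore form a triangular matrix with invertible diagonal. Hence the $W_C$ are independent, and the criterion follows. Likewise, the equations $Q^{T_C}=\sum_{C'\subseteq C}\chi_{C'}(q)W_{C'}$ show by induction that every $\chi_C(q)W_C$ lies in the span of the $Q^A$. This gives the dimension.
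\end{proof}

\section{Possible further directions}

{\bf 1.} The exceptional values in Theorem \ref{th:signed}(b) need not be chromatic roots of the $\Ga_A$. For one vertex with three pairwise interlaced orientable loops, a direct computation gives an extra relation at $q=5$, although each partial dual has at most two vertices. Is there a combinatorial formula for these values?

\medskip
{\bf 2.} For the Krushkal polynomial \cite{Kr}, the factor $q^{k(A,T)}$ is replaced by $q_1^{k(A,T)}q_2^{k(\wo A,T)}$. Theorem \ref{th:main} gives the rank of this matrix on the line $q_2=1$. At which other points does the rank drop?

\medskip
{\bf 3.} We have classified the relations that hold for all weights, or for all sign functions. For one fixed choice of weights there are more, for instance between isomorphic partial duals. Which of them are local in the sense of Corollary \ref{co:local}?

\begin{thebibliography}{CDELM}

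\bibitem[BR]{BR} B.~Bollob\'as, O.~Riordan, {\it A polynomial of graphs on surfaces}, Math. Ann. {\bf 323} (2002) 81--96.

\bibitem[Bo]{Bo} A.~Bouchet, {\it Multimatroids I. Coverings by independent sets}, SIAM J. Discrete Math. {\bf 10} (1997) 626--646.

\bibitem[BBC]{BBC} R.~Bradford, C.~Butler, S.~Chmutov, {\it Arrow ribbon graphs}, J. Knot Theory Ramifications {\bf 21} (2012); arXiv:1107.3237.

\bibitem[BH]{BH} R.~Brijder, H.~J.~Hoogeboom, {\it Interlace polynomials for multimatroids and delta-matroids}, European J. Combin. {\bf 40} (2014) 142--167.

\bibitem[Ch]{Ch} S.~Chmutov, {\it Generalized duality for graphs on surfaces and the signed Bollob\'as--Riordan polynomial}, J. Combin. Theory Ser. B {\bf 99} (2009) 617--638.

\bibitem[CDELM]{CDELM} S.~Chmutov, Q.~Deng, J.~Ellis-Monaghan, S.~Lando, W.~Moltmaker, {\it Thistlethwaite theorems for knotoids and linkoids}, arXiv:2412.12357.

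\bibitem[CP]{CP} S.~Chmutov, I.~Pak, {\it The Kauffman bracket of virtual links and the Bollob\'as--Riordan polynomial}, Moscow Math. J. {\bf 7} (2007) 409--418.

\bibitem[CMNR]{CMNR} C.~Chun, I.~Moffatt, S.~Noble, R.~Rueckriemen, {\it On the interplay between embedded graphs and delta-matroids}, Proc. London Math. Soc. {\bf 118} (2019) 675--700.

\bibitem[EM1]{EMM} J.~Ellis-Monaghan, I.~Moffatt, {\it Twisted duality for embedded graphs}, Trans. Amer. Math. Soc. {\bf 364} (2012) 1529--1569.

\bibitem[EM2]{EMM2} J.~Ellis-Monaghan, I.~Moffatt, {\it A Penrose polynomial for embedded graphs}, European J. Combin. {\bf 34} (2013) 424--445.

\bibitem[Ja]{Ja} B.~Jackson, {\it A zero-free interval for chromatic polynomials of graphs}, Combin. Probab. Comput. {\bf 2} (1993) 325--336.

\bibitem[Kr]{Kr} V.~Krushkal, {\it Graphs, links, and duality on surfaces}, Combin. Probab. Comput. {\bf 20} (2011) 267--287.

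\bibitem[Ku]{Ku} J.~P.~S.~Kung, {\it Convolution-multiplication identities for Tutte polynomials of graphs and matroids}, J. Combin. Theory Ser. B {\bf 100} (2010) 617--624.

\bibitem[Li]{Li} B.~Lindstr\"om, {\it Determinants on semilattices}, Proc. Amer. Math. Soc. {\bf 20} (1969) 207--208.

\bibitem[MMN]{MMN} C.~Merino, I.~Moffatt, S.~Noble, {\it An activities expansion of the transition polynomial of a multimatroid}, arXiv:2408.05046.

\bibitem[Mo1]{Mo1} I.~Moffatt, {\it Knot invariants and the Bollob\'as--Riordan polynomial of embedded graphs}, European J. Combin. {\bf 29} (2008) 95--107.

\bibitem[Mo2]{Mo2} I.~Moffatt, {\it Partial duality and Bollob\'as and Riordan's ribbon graph polynomial}, Discrete Math. {\bf 310} (2010) 174--183.

\bibitem[Mo3]{Mo3} I.~Moffatt, {\it Separability and the genus of a partial dual}, European J. Combin. {\bf 34} (2013) 355--378.

\bibitem[So]{So} A.~Sokal, {\it Chromatic roots are dense in the whole complex plane}, Combin. Probab. Comput. {\bf 13} (2004) 221--261.

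\bibitem[Tu]{Tu} W.~T.~Tutte, {\it The matrix of chromatic joins}, J. Combin. Theory Ser. B {\bf 57} (1993) 269--288.

\bibitem[VT]{VT} F.~Vignes-Tourneret, {\it The multivariate signed Bollob\'as--Riordan polynomial}, Discrete Math. {\bf 309} (2009) 5968--5981.

\bibitem[Wi]{Wi} H.~S.~Wilf, {\it Hadamard determinants, M\"obius functions, and the chromatic number of a graph}, Bull. Amer. Math. Soc. {\bf 74} (1968) 960--964.

\bibitem[Za]{Za} T.~Zaslavsky, {\it Signed graph coloring}, Discrete Math. {\bf 39} (1982) 215--228.

\end{thebibliography}

\end{document}
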